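\documentclass[reqno,12pt]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\val}{\operatorname{val}}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\Gamma^+_{\phi}}
\newcommand{\Cr}{\mathcal C}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\title{Circle maps and Kirchberg algebras: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Schmidt and Thomsen determined when the $C^*$-algebra of a continuous,
surjective, piecewise monotone circle map with a turning point is simple, and
proved that in this case it is a Kirchberg algebra satisfying the UCT. We give
a short proof of their theorem. It treats all degrees at once, and it needs
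neither a piecewise linear model of the map nor any analysis of subalgebras.
\end{abstract}

\maketitle

\section{Introduction}

A local homeomorphism has an \'etale groupoid, and therefore a $C^*$-algebra, by
the work of Renault, Deaconu and Anantharaman-Delaroche, \cite{Re1}, \cite{De},
\cite{An}. A circle map with turning points falls outside this framework. In
\cite{ST} Schmidt and Thomsen showed that a continuous piecewise monotone map
$\phi:\T\to\T$ nevertheless has an \'etale groupoid $\G$, in which two points
are related when their orbits merge with the same local shape. Call $e\in\T$ an
\emph{exceptional fixed point} when
$$
\phi^{-1}(e)\setminus\Cr=\{e\},
$$
where $\Cr$ is the set of critical (that is, turning) points of $\phi$. For
$\phi$ surjective and not locally injective, their main result consists of three
statements, and we give a new proof of each.
\begin{enumerate}
\item[1)] If $\phi$ is transitive, then $C^*_r(\G)$ is purely infinite.
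(Proposition \ref{pi}.)
\item[2)] Total transitivity and exactness of $\phi$ are equivalent, and
$C^*_r(\G)$ is simple precisely when they hold and there is no exceptional fixed
point. (Lemma \ref{exact} and Theorem \ref{simple}.)
\item[3)] The unital separable algebra $C^*_r(\G)$ is always nuclear and
satisfies the universal coefficient theorem (UCT). (Proposition \ref{nuc}.)
\end{enumerate}
The K-theory calculations of \cite{ST} are not considered here.

In \cite{ST}, statement 1) and the equivalence of total transitivity with
exactness are deduced from the work of Shultz, \cite{S}, on constant slope
models, and from results on periodic points in \cite{AK} and \cite{CM}. The
simplicity criterion comes from a classification of the finite $\G$-orbits of
all transitive maps. This is carried out separately for $|\deg\phi|\geq2$,
$|\deg\phi|=1$ and $\deg\phi=0$, and it draws on theorems about strong
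transitivity and periodic decompositions. For 3), the fixed point algebra of the
gauge action is written as a limit of explicitly computed subhomogeneous
algebras, and amenability of $\G$ is recovered from there. That approach yields
information which ours does not, such as the quotients of $C^*_r(\G)$ when
$\phi$ is transitive but not exact. We know of no other proof in the literature.

Here the classification of finite orbits is replaced by two short lemmas. The
first says that for an exact map a non-empty open invariant set misses at most
one point. The reason is that an interval which covers the circle crosses every
point, except perhaps the one where its two extreme values meet. The second says
that minimality of $\G$ forces total transitivity, because the circle is
connected. For 1) we produce periodic points from a fold by the intermediate
value theorem, and for 3) we write down an approximate invariant mean. No result
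from \cite{ST} or from one-dimensional dynamics is assumed. We quote only the
general facts on \'etale groupoids collected in Theorem \ref{general}.

Several ingredients have earlier sources. The use of a fold to obtain both
orientations, and the fact that a critical point is related to all its
preimages, are from the proof of Lemma 5.5 in \cite{ST}. In Section 3 of
\cite{Th} Thomsen combines a fold with exactness to obtain both orientations
outside a finite set. What we add is the bound of one point, which identifies
the exception immediately. Lemma \ref{total} is modelled on the classical fact
that the powers of a minimal homeomorphism of a connected compact space are
minimal; see Section 3 of \cite{GHK} for a related result on local
homeomorphisms. Its last step is the compactness argument of Lemma 5.4 in
\cite{ST}. We also follow \cite{ST} in obtaining local contractions from
repelling periodic points. The purely dynamical statements of Section
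\ref{sec:trans} are known, cf. \cite{AK}, \cite{CM}, and the endpoint argument
in Lemma \ref{exact} is the usual one for mixing interval maps, cf. \cite{Ru}.
Averaging along forward orbits is a standard device for tail equivalence
relations, cf. \cite{JKL}.

\section{The oriented transformation groupoid and its $C^*$-algebra}

Let $\T=\R/\Z$. An \emph{open arc} is the image in $\T$ of a non-empty open
interval of length at most $1$, and we identify it with such an interval when
convenient. A \emph{lift} of a circle map is any continuous map $\R\to\R$ which
induces it.

Throughout, $\phi:\T\to\T$ is continuous, surjective, not locally injective and
\emph{piecewise monotone}, meaning that $[0,1]$ is a finite union of intervals
on which a lift of $\phi$ is strictly monotone. The iterates $\phi^n$, $n\geq0$,
are then piecewise monotone too, and in particular finite-to-one. The
\emph{valency}
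$$
\val(\phi^n,x)\in\mathcal V=\{+,-,\max,\min\}
$$
records whether $\phi^n$ is increasing near $x$, is decreasing near $x$, or has
a local maximum or minimum at $x$. In the last two cases $x$ is \emph{critical}
for $\phi^n$. The set $\Cr$ of critical points of $\phi$ is finite and
non-empty. Valencies obey the chain rule
\begin{equation}\label{chain}
\val(\phi^{j+n},x)=\val(\phi^j,\phi^n(x))\bullet\val(\phi^n,x),
\end{equation}
where the map $w\mapsto v\bullet w$ is the identity for $v=+$, interchanges $+$
with $-$ and $\max$ with $\min$ for $v=-$, and is constantly equal to $v$ for
$v\in\{\max,\min\}$. In particular, $x$ is critical for $\phi^n$ if and only if
one of $x,\phi(x),\dots,\phi^{n-1}(x)$ lies in $\Cr$. Put
$$
\sigma_n(x)=\left(\phi^n(x),\val(\phi^n,x)\right)\in\T\times\mathcal V .
$$
By \eqref{chain},
\begin{equation}\label{raise}
\sigma_n(x)=\sigma_m(y)\ \Rightarrow\ \sigma_{n+j}(x)=\sigma_{m+j}(y)
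\quad\text{for all } j\geq0 .
\end{equation}
Hence
$$
\G=\left\{(x,n-m,y):\ n,m\geq0,\ \sigma_n(x)=\sigma_m(y)\right\}
$$
is a groupoid with product $(x,k,y)(y,l,z)=(x,k+l,z)$, unit space $\T$, range
map $r(x,k,y)=x$ and source map $s(x,k,y)=y$.

A \emph{transfer} with exponents $(n,m)$ is an orientation preserving
homeomorphism $\eta:I\to J$ between open arcs such that $\phi^n=\phi^m\circ\eta$
on $I$. It is then also a transfer with exponents $(n+j,m+j)$ for all $j\geq0$.
As in \cite{ST}, we give $\G$ the topology generated by the \emph{basic sets}
$$
\left\{(x,n-m,\eta(x)):\ x\in I\right\}\subseteq\G .
$$
For completeness we check that this has the required properties.

\begin{lemma}\label{etale}
The basic sets are a base for the topology. With it, the groupoid $\G$ is
\'etale, locally compact, Hausdorff and second countable.
\end{lemma}

\begin{proof}
Let $\sigma_n(x)=\sigma_m(y)$. There is exactly one germ of a transfer with
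exponents $(n,m)$ taking $x$ to $y$: on either side of $x$ it is $\phi^n$
followed by the inverse of the branch of $\phi^m$ on the same side of $y$. So
the basic sets cover $\G$, and, after raising exponents, we see that two of them
agree near any common element. Thus they form a base, and $r$ and $s$ map each
of them homeomorphically onto an open arc. The groupoid operations are
continuous because germs of transfers can be composed and inverted, and $\G$ is
Hausdorff because its inclusion in $\T\times\Z\times\T$ is continuous.

Given $n$ and $m$, let $F\neq\emptyset$ be a finite set containing the critical
values of $\phi^n$ and $\phi^m$. Over each component of $\T\setminus F$ both
maps consist of finitely many homeomorphic branches, and every pair of equally
oriented branches defines a basic set. These sets contain all but finitely many
of the triples $(x,n-m,y)$ with $\sigma_n(x)=\sigma_m(y)$. So $\G$ is a
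countable union of basic sets, and hence second countable.
\end{proof}

In particular the reduced $C^*$-algebra $C^*_r(\G)$ is defined and separable. It
is unital since $\T$ is compact.

Let $G$ be an \'etale groupoid. A set $U$ of units is \emph{invariant} when
$r(s^{-1}(U))=U$. We call $G$ \emph{minimal} when $G^{(0)}$ is the only
non-empty open invariant set, and \emph{essentially free} when the units with
trivial isotropy group are dense. A \emph{bisection} is a subset of $G$ on which
$r$ and $s$ are injective.

\begin{thm}\label{general}
Let $G$ be a second countable, locally compact, Hausdorff \'etale groupoid.
\begin{enumerate}
\item[a)] If $G$ is minimal and essentially free, then $C^*_r(G)$ is simple. If
$C^*_r(G)$ is simple, then $G$ is minimal.
\item[b)] Suppose that $G$ is essentially free, and that every non-empty open
set of units contains an open set $I$ for which there is an open bisection $B$
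with $\overline I\subseteq s(B)$ and
$r\left(B\cap s^{-1}(\overline I)\right)\subsetneq I$. Then $C^*_r(G)$ is purely
infinite: each of its non-zero hereditary $C^*$-subalgebras contains an infinite
projection.
\item[c)] Suppose that there are probability measures $\mu_N^x$ on $r^{-1}(x)$,
for $N\geq1$ and $x\in G^{(0)}$, such that $x\mapsto\int f\,d\mu^x_N$ is Borel
for every bounded Borel function $f$ on $G$, and
$\lim_N\|\gamma\mu_N^{s(\gamma)}-\mu_N^{r(\gamma)}\|_1=0$ for every
$\gamma\in G$. Then $C^*_r(G)$ is nuclear and satisfies the UCT.
\end{enumerate}
\end{thm}

The first part of a) is a case of Proposition II.4.6 in \cite{Re1}. The second
holds because the regular representation at a unit $x$ annihilates the functions
in $C_0(G^{(0)})$ which vanish on the orbit of $x$. Part b) is Proposition 2.4
in \cite{An}. In c), $G$ is topologically amenable by Theorem 2.14 in
\cite{Re2}. Its full and reduced algebras therefore agree and are nuclear by
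Proposition 6.1.8 and Corollary 6.2.14 in \cite{AR}, and they satisfy the UCT by
Lemme 3.5 and Proposition 10.7 in \cite{Tu}.

\section{Transitivity implies expansion and pure infiniteness}\label{sec:trans}

The map $\phi$ is \emph{transitive} if $\bigcup_{n\geq1}\phi^n(U)$ is dense for
every non-empty open $U\subseteq\T$, and \emph{exact} if every such $U$ has
$\phi^n(U)=\T$ for some $n$. It is \emph{totally transitive} if $\phi^p$ is
transitive for all $p\geq1$.

When $\phi$ is transitive, the set $D$ of points with dense forward orbit is
dense by Baire's theorem. A point of $D$ visits every open arc infinitely often.
A point with non-trivial isotropy in $\G$ has a finite forward orbit, so
\emph{$\G$ is essentially free when $\phi$ is transitive.}

\begin{lemma}\label{notrap}
Let $\phi$ be transitive and $p\geq1$. Then $\phi^p$ maps no open arc
injectively into itself. Consequently, if a lift $g$ of $\phi^p$ fixes $z$ and
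is increasing between $z$ and $t$, where $0<|t-z|\leq1$, then $|g(t)-z|>|t-z|$.
\end{lemma}

\begin{proof}
On such an arc $\phi^{2p}$ would be an increasing self-map. For every $x$ in the
arc the sequence $(\phi^{2pk}(x))_k$ would then be monotone, and so converge in
$\T$. The forward $\phi$-orbit of $x$ would have at most $2p$ accumulation
points, which is false for $x\in D$. For the second assertion, apply the first
to the arc between $z$ and $t$.
\end{proof}

\begin{lemma}\label{expand}
Let $\phi$ be transitive. Every open arc $U$ contains an open arc $I$ with the
following property: for some $p\geq1$ a lift $g$ of $\phi^p$ is increasing on
$I$, and $g(I)$ is an interval of length less than $1$ which contains
$\overline I$.
\end{lemma}

\begin{proof}
We first show that $P=\bigcup_{k\geq0}\phi^{-k}(\Cr)$ is dense. Since $\phi$ is
a local homeomorphism off $\Cr$ and maps $\T\setminus P$ into itself, it maps
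the interior $O$ of $\T\setminus P$ into itself. Suppose that $O$ has a
component $W$. It is an open arc, because $\Cr\neq\emptyset$. Transitivity gives
a $q\geq1$ such that $\phi^q(W)$ meets $W$, and hence lies in $W$. As a locally
injective self-map of an interval, $\phi^q|_W$ is injective, contrary to Lemma
\ref{notrap}. So $O=\emptyset$.

Next we show that every open arc $J$ contains a periodic point. As $J$ meets
$P$, a lift $f$ of some $\phi^k$ has a turning point in $J$. Taking $a\in D$
just to the left of it, we find $b>a$ with $[a,b]\subseteq J$ and $f(a)=f(b)$.
Since $a\in D$, there are $n\geq k$ and a lift $h$ of $\phi^n$ with $a<h(a)<b$.
Now $h$ factors through $f$, so $h(b)=h(a)<b$. Thus $h(t)-t$ changes sign on
$[a,b]$, and $h$ has a fixed point in $J$.

Only finitely many periodic orbits meet $\Cr$, so $U$ contains a periodic point
$z$ whose orbit avoids $\Cr$. Let $p$ be twice its period. The lift $g$ of
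$\phi^p$ which fixes $z$ is increasing near $z$, by \eqref{chain}. By Lemma
\ref{notrap} we can take $I=\,]z-\epsilon,z+\epsilon[$ for any small
$\epsilon>0$.
\end{proof}

\begin{prop}\label{pi}
If $\phi$ is transitive, then $C^*_r(\G)$ is purely infinite.
\end{prop}

\begin{proof}
With $I$ and $p$ as in Lemma \ref{expand}, $\phi^p|_I$ is a transfer with
exponents $(p,0)$. Its basic set $B$ has $\overline I\subseteq s(B)$. The set
$r\left(B\cap s^{-1}(\overline I)\right)$ is a compact, hence proper, subset of
$I$. So Theorem \ref{general} b) applies.
\end{proof}

\begin{lemma}\label{exact}
Total transitivity and exactness of $\phi$ are equivalent.
\end{lemma}

\begin{proof}
If $\phi^n(U)=\T$, then the same holds for all larger $n$, so an exact map is
totally transitive. Conversely, let $\phi$ be totally transitive, let $U$ be an
open arc, and take $I$, $p$ and $g$ from Lemma \ref{expand}. The intervals
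$g^k(I)$ increase to an interval $W\subseteq\R$ with $g(W)=W$. Its image in $\T$
is dense, so its length is at least $1$. If $W$ contains a closed interval of
length $1$, then so does some $g^k(I)$, and $\phi^{pk}(U)=\T$.

Suppose it does not. Then $\overline W=[a,a+1]$ for some $a$, and
$E=\overline W\setminus W$ contains an endpoint, say $a$; the other case is
symmetric. From $g(W)=W$ and $g(\overline W)=\overline W$ we get
$E\subseteq g(E)$, so $g$ permutes $E$. Hence $h=g^2$ fixes each point of $E$,
and $h>a$ on $]a,a+1]$. It follows that $h$ is increasing on $[a,a+\epsilon]$
for some $0<\epsilon<1$, and $h(t)\geq t$ there by Lemma \ref{notrap}. Choose
$0<\delta<\epsilon$ with $h\geq a+\delta$ on $[a+\epsilon,a+1]$. Then $h$ maps
$[a+\delta,a+1]$ into itself, which is impossible because $\phi^{2p}$ is
transitive.
\end{proof}

\section{Simplicity}

The two lemmas of this section do not depend on the results of Section
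\ref{sec:trans}.

\begin{lemma}\label{onepoint}
Let $\phi$ be exact, and let $U\subseteq\T$ be non-empty, open and
$\G$-invariant. Then either $U=\T$, or $U=\T\setminus\{e\}$ for an exceptional
fixed point $e$.
\end{lemma}

\begin{proof}
Put $S=\bigcup_{n\geq0}\sigma_n(U)$. By invariance, $x\in U$ as soon as
$\sigma_n(x)\in S$ for some $n$. Let
$$
V=\left\{x\in\T:\ (x,+)\in S\ \text{and}\ (x,-)\in S\right\}
$$
be the set of points which are reached from $U$ with both orientations. Using
$\sigma_0$ and $\sigma_1$ we see that
\begin{equation}\label{back}
V\subseteq U\quad\text{and}\quad\phi^{-1}(V)\setminus\Cr\subseteq U,
\end{equation}
while the chain rule gives
\begin{equation}\label{forward}
x\in V\ \text{and}\ x\ \text{is not critical for}\ \phi^n
\ \Rightarrow\ \phi^n(x)\in V .
\end{equation}

Let $c\in\Cr$. By exactness $c=\phi^m(y)$ for some $m$ and some $y\in U$, and
then $\sigma_1(c)=\sigma_{m+1}(y)\in S$ by \eqref{chain}. So $\Cr\subseteq U$.
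Since $U$ is open, it contains two open arcs, one on each side of a critical
point, which $\phi$ maps with opposite orientations onto the same open arc $I$.
Thus $I\subseteq V$.

Choose $n$ with $\phi^n(I)=\T$, and let $g$ be a lift of $\phi^n$. Let $t$ be an
interior point of the interval $g(I)$. On $I$ the function $g-t$ takes both
signs and has finitely many zeros, so it changes sign at one of them. That zero
is not critical for $\phi^n$, so the image of $t$ in $\T$ lies in $V$ by
\eqref{forward}. Since $g(I)$ has length at least $1$, we conclude that
\emph{$V$ misses at most one point of $\T$.}

Now suppose that $e\notin U$. Then $U=V=\T\setminus\{e\}$ and $e\notin\Cr$. By
\eqref{back} we have $\phi(e)\notin V$, that is, $\phi(e)=e$. By \eqref{forward}
no point of $\phi^{-1}(e)\setminus\Cr$ lies in $V$. Hence
$\phi^{-1}(e)\setminus\Cr=\{e\}$.
\end{proof}

\begin{lemma}\label{total}
If $\G$ is minimal, then $\phi$ is totally transitive.
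\end{lemma}

\begin{proof}
Fix $p\geq1$ and a non-empty open set $U\subseteq\T$. For $x\in\T$ put
$$
R(x)=\left\{k \bmod p:\ (x,k,y)\in\G\ \text{for some}\ y\in U\right\}
\subseteq\Z/p\Z .
$$
Then $R(x)=k+R(y)$ when $(x,k,y)\in\G$. Also $R(x)\subseteq R(x')$ for all $x'$
near $x$, since every element of $\G$ lies in a basic set. The set where the
cardinality of $R(x)$ is largest is therefore invariant and open, so it is all
of $\T$. Hence $R$ is locally constant, and thus constant because $\T$ is
connected. As $0\in R(x)$ for $x\in U$, we have $0\in R(x)$ for all $x$.

By compactness $\T$ is then covered by the domains $I_i$ of finitely many
transfers $\eta_i$ with $\eta_i(I_i)\subseteq U$ and with exponents
$n_i\equiv m_i \pmod p$. Raising exponents, we may assume that all $n_i$ are
equal to the same multiple $n$ of $p$, and that all $m_i$ are positive. Since
$\phi$ is surjective,
$$
\T=\bigcup_i\phi^n(I_i)=\bigcup_i\phi^{m_i}(\eta_i(I_i))
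\subseteq\bigcup_{j\geq1}\phi^{pj}(U).
$$
So $\phi^p$ is transitive.
\end{proof}

\begin{thm}[Schmidt and Thomsen]\label{simple}
For a continuous, surjective, piecewise monotone map $\phi:\T\to\T$ which is not
locally injective, each of the following implies the other two.
\begin{enumerate}
\item[i)] The algebra $C^*_r(\G)$ is simple.
\item[ii)] The map $\phi$ is totally transitive, without exceptional fixed
points.
\item[iii)] The map $\phi$ is exact, without exceptional fixed points.
\end{enumerate}
\end{thm}

\begin{proof}
i) $\Rightarrow$ ii): By Theorem \ref{general} a) the groupoid $\G$ is minimal,
so $\phi$ is totally transitive by Lemma \ref{total}. Suppose that $e$ is an
exceptional fixed point and $\sigma_m(y)=\sigma_n(e)$. Then $\phi^m(y)=e$, and
none of $y,\phi(y),\dots,\phi^{m-1}(y)$ lies in $\Cr$. Going backwards along
this list we find that $y=e$. So $\T\setminus\{e\}$ is invariant, contradicting
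minimality.

ii) $\Rightarrow$ iii) is Lemma \ref{exact}.

iii) $\Rightarrow$ i): The groupoid $\G$ is minimal by Lemma \ref{onepoint}, and
essentially free because $\phi$ is transitive. Apply Theorem \ref{general} a).
\end{proof}

\section{Nuclearity and the UCT}

No transitivity is needed for the next result.

\begin{prop}\label{nuc}
The algebra $C^*_r(\G)$ is nuclear and satisfies the UCT.
\end{prop}

\begin{proof}
Let $X=\bigcup_{m\geq0}\sigma_m(\T)\subseteq\T\times\mathcal V$. For each $m$,
cut $\T$ into finitely many points and open arcs on which $\phi^m$ is injective
with constant valency. On each piece $\sigma_m$ is a homeomorphism onto a Borel
set. Enumerate the pairs consisting of an exponent and one of its pieces as
$(m_1,A_1),(m_2,A_2),\dots$. For $u\in X$ take the least $i$ with
$u\in\sigma_{m_i}(A_i)$, set $m(u)=m_i$, and let $y(u)$ be the point of $A_i$
with $\sigma_{m_i}(y(u))=u$. These are Borel functions of $u$. Define
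$$
\gamma_n(x)=\bigl(x,\ n-m(\sigma_n(x)),\ y(\sigma_n(x))\bigr)\in\G,
\qquad
\mu_N^x=\frac1N\sum_{n=0}^{N-1}\delta_{\gamma_n(x)} .
$$
The three coordinates of $\gamma_n$ are Borel, so the preimage under $\gamma_n$
of each basic set is Borel. By Lemma \ref{etale} the map $\gamma_n:\T\to\G$ is
Borel, and hence so is $x\mapsto\int f\,d\mu_N^x$ for bounded Borel $f$.

Let $\gamma=(x,k,x')\in\G$. By \eqref{raise} there is an $n_0\geq|k|$ such that
$\sigma_{n+k}(x)=\sigma_n(x')$ for all $n\geq n_0$, and therefore
$$
\gamma\,\gamma_n(x')=\gamma_{n+k}(x)\qquad(n\geq n_0).
$$
So the terms of $\gamma\mu_N^{x'}$ with $n_0\leq n<N-n_0$ cancel against terms
of $\mu_N^x$, and
$$
\bigl\|\gamma\mu_N^{x'}-\mu_N^x\bigr\|_1\leq\frac{4n_0}{N}.
$$
The conclusion follows from Theorem \ref{general} c).
\end{proof}

Combining Proposition \ref{pi}, Theorem \ref{simple} and Proposition \ref{nuc}
gives the last assertion.

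\begin{cor}
The algebra $C^*_r(\G)$ is simple if and only if $\phi$ is exact without
exceptional fixed points, and it is then a unital Kirchberg algebra satisfying
the UCT.
\end{cor}

\begin{thebibliography}{GHK}

\bibitem[An]{An} C. Anantharaman-Delaroche, \emph{Purely infinite $C^*$-algebras
arising from dynamical systems}, Bull. Soc. Math. France \textbf{125} (1997),
199--225.

\bibitem[AR]{AR} C. Anantharaman-Delaroche and J. Renault, \emph{Amenable
groupoids}, Monographies de L'Enseignement Math\'ematique \textbf{36}, Geneva,
2000.

\bibitem[AK]{AK} J. Auslander and Y. Katznelson, \emph{Continuous maps of the
circle without periodic points}, Israel J. Math. \textbf{32} (1979), 375--381.

\bibitem[CM]{CM} E. M. Coven and I. Mulvey, \emph{Transitivity and the centre
for maps of the circle}, Ergodic Theory Dynam. Systems \textbf{6} (1986), 1--8.

\bibitem[De]{De} V. Deaconu, \emph{Groupoids associated with endomorphisms},
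Trans. Amer. Math. Soc. \textbf{347} (1995), 1779--1786.

\bibitem[GHK]{GHK} S. Geffen, S. Hua and J. Kranz, \emph{Dynamical comparison
for local homeomorphisms}, arXiv:2608.13000.

\bibitem[JKL]{JKL} S. Jackson, A. S. Kechris and A. Louveau, \emph{Countable
Borel equivalence relations}, J. Math. Log. \textbf{2} (2002), 1--80.

\bibitem[Re1]{Re1} J. Renault, \emph{A groupoid approach to $C^*$-algebras},
Lecture Notes in Math. \textbf{793}, Springer, 1980.

\bibitem[Re2]{Re2} J. Renault, \emph{Topological amenability is a Borel
property}, Math. Scand. \textbf{117} (2015), 5--30. Numbering as in
arXiv:1302.0636.

\bibitem[Ru]{Ru} S. Ruette, \emph{Chaos on the interval}, University Lecture
Series \textbf{67}, Amer. Math. Soc., 2017.

\bibitem[ST]{ST} T. L. Schmidt and K. Thomsen, \emph{Circle maps and
$C^*$-algebras}, Ergodic Theory Dynam. Systems \textbf{35} (2015), 546--584.
Numbering as in arXiv:1212.3933.

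\bibitem[S]{S} F. Shultz, \emph{Dimension groups for interval maps II: the
transitive case}, Ergodic Theory Dynam. Systems \textbf{27} (2007), 1287--1321.

\bibitem[Th]{Th} K. Thomsen, \emph{Exact circle maps and KMS states},
arXiv:1212.5399.

\bibitem[Tu]{Tu} J.-L. Tu, \emph{La conjecture de Baum--Connes pour les
feuilletages moyennables}, $K$-Theory \textbf{17} (1999), 215--264.

\end{thebibliography}

\end{document}
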